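\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\Cb}{\mathbf C}
\newcommand{\Zb}{\mathbf Z}
\newcommand{\Fb}{\mathbf F}
\newcommand{\Hb}{\mathbf H}
\newcommand{\GG}{\mathbb G}
\newcommand{\KK}{\mathcal K}
\newcommand{\OO}{\mathcal O}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fP}{\mathfrak P}
\newcommand{\ep}{\varepsilon}
\newcommand{\vt}{\vartheta}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ord}{ord}
\numberwithin{equation}{section}

\begin{document}

\title{Deformation theory of quantized Coulomb branches}
\author{Claude}
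\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all formal deformations of quantized Coulomb branches, in homology and in $K$-theory. The gauge group is any connected reductive group with simply connected derived subgroup, the representation and the masses are arbitrary, and the quantization parameter has infinite order. We prove that deformations are unobstructed, and we construct the universal one by zeros and residues. Its base is a space of generalized masses, divided by a Weyl group of classical type, times a space of shifts and twists. This carries the universality theorems for double affine Hecke algebras over to algebras which need not be crossed products, simple, or of finite global dimension. The key step is that the Bruhat filtration survives in every first-order deformation.
\end{abstract}
\maketitle

\section{Introduction}

The parameters of a Hecke-type algebra are often explained by a universal property. Symplectic reflection algebras are the universal deformations of crossed products of Weyl algebras with finite groups \cite{EG}. The double affine Hecke algebra (DAHA) of type $(C_n^\vee,C_n)$ is the universal deformation of the crossed product of a quantum torus with a Weyl group. This is due to Oblomkov \cite{Ob} for $n=1$ and to Grantcharov \cite{Gr} for all $n$. These theorems start from a formula for the Hochschild cohomology of a crossed product, such as the one in \cite{EO}.

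Grantcharov also describes this DAHA by zeros and residues, following \cite{GKV,BEG}. The same kind of description applies to a much larger class, the quantized Coulomb branches attached in \cite{BFN} to a reductive group $G$ and a representation $N$ \cite{Cr,Kl}. These algebras come with flavor parameters, or masses, and it is natural to ask whether they have any other deformations. For generalized Weyl algebras, the abelian rank-one case, the Hochschild cohomology was computed in \cite{FSS}. Namikawa \cite{Na} and Losev \cite{Lo} classify Poisson deformations and filtered quantizations of conical symplectic singularities. Their theorems concern deformations of a commutative graded algebra. They do not address arbitrary deformations of a fixed quantization, and $K$-theoretic Coulomb branches are not conical.

We answer the question in both homology and $K$-theory, for every $N$ and every value of the masses. We assume that the derived subgroup of $G$ is simply connected, and that $\hbar\ne0$ in homology or $q$ is not a root of unity in $K$-theory. There are two results.

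First, Theorem~\ref{adapted} shows that the Bruhat filtration of a zeros-and-residues algebra lifts to every first-order deformation, uniquely up to an inner automorphism. An arbitrary Hochschild $2$-cocycle can therefore be studied one divisor at a time. This takes the place of the crossed product formula, which is not available here.

Second, Theorem~\ref{main} constructs the universal formal deformation. Its base is the formal neighborhood of the origin in the smooth variety
\[
\fP/\Sigma\ \times\ \fq\ \times\ \textstyle\bigwedge^2\fc\ \times\ \bigwedge^2\ft_0 .
\]
Here $\fP$ is a space of generalized masses, and $\Sigma$ is a product of Weyl groups of types $A$, $B$, $D$ which records coincidences among them. The space $\fq$ deforms $q$, and the last two factors twist the product by commuting derivations. For quiver gauge theories the generalized masses are exactly the flavor parameters. In general there are more of them, and the additional ones play the role of the unequal parameters of a DAHA.

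To prove this, we show that a first-order deformation is determined by its shift, its twists, certain divisors on a one-dimensional group, and one Pfaffian for each factor of $\Sigma$ of type $D$. We then match these data with the coordinates on the base. The proofs are carried out for the zeros-and-residues algebras. Their identification with the convolution algebras of \cite{BFN} is quoted from \cite{Cr,Kl}.

Several ideas are borrowed. The principle that a Coulomb branch is controlled in codimension one comes from \cite{BFN}; see also \cite{Te,We2}. The basis in Theorem~\ref{basis} combines Webster's wall-crossing operators \cite{We1} with the leading-term argument of \cite{GKV,Gr}. Letting the divisors of zeros move independently is in the spirit of Rains \cite{Ra}.

\section{Residue construction of quantized Coulomb branches}

\subsection{Root data and masses}
Let $\GG$ be $\Cb$ (the \emph{additive case}) or $\Cb^\times$ (the \emph{multiplicative case}). We write its group law additively in both cases, and $\exp:\Cb\to\GG$ denotes its exponential map. Let $\vt$ be the function $z$ on $\Cb$, or $1-z$ on $\Cb^\times$. Fix $q\in\GG$ of infinite order.

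Let $G$ be a connected reductive group with simply connected derived subgroup, cocharacter lattice $\Lambda$ and Weyl group $W_0$. Every coroot is then primitive in $\Lambda$. Put
\[
T=\Lambda\otimes\GG,\quad \ft=\Lambda\otimes\Cb,\quad V=\Lambda\otimes\mathbf R,\quad R=\Cb[T],\quad K=\Cb(T).
\]
Each $\mu\in\Lambda^*$ is a homomorphism $T\to\GG$, and its fibers are irreducible if $\mu$ is primitive. The group $W=\Lambda\rtimes W_0$ acts on $V$ and $T$, with $\tau_\lambda$ translating by $\lambda$ and by $\lambda\otimes q$ respectively. Set
\[
\KK=K\rtimes W=\bigoplus_{w\in W}K[w].
\]
Elements of $K[w]$ are \emph{homogeneous of degree} $w$. For $J\subset W$ put $\KK_J=\bigoplus_{w\in J}K[w]$.

Since $q$ has infinite order, $L\otimes q$ is Zariski dense in $L\otimes\GG$ for every lattice $L$. The points $\lambda\otimes q$ with $\lambda$ in a given nonempty open convex cone are also dense in $T$, because a closed subsemigroup of an algebraic group is a subgroup.

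\begin{definition}
A \emph{matter datum} is a finite family of pairs $(O_i,m_i)$, $i\in I$, where $O_i$ is a $W_0$-orbit of primitive vectors in $\Lambda^*$ and $m_i\in\GG$. We call the $m_i$ \emph{masses} and the elements of the $O_i$ \emph{weights}.
\end{definition}

Fix a matter datum. Let $\fz=\ft^{W_0}$, and let $\ft_0\subset\fz$ be the common kernel of all roots and weights. In the additive case put $\fc=\fq=0$. In the multiplicative case put
\[
\fc=(\ft^*)^{W_0},\qquad
\fq=\{h\in\End_{W_0}\ft:\ \mu\circ h=h_\mu\mu\text{ with }h_\mu\in\Cb,\text{ for every weight }\mu\}.
\]
For a root $\alpha$, the relations $\alpha\circ h=h_\alpha\alpha$ and $h\alpha^\vee=h_\alpha\alpha^\vee$ hold automatically.

An affine root $a=\alpha+n$, $n\in\Zb$, has a \emph{root wall} $\{a=0\}\subset V$ and a reflection $s_a\in W$. Put $\vt_a=\vt(\alpha+nq)\in R$, and let $T_a$ be its divisor. Fix $p$ in the fundamental alcove with $|\mu(p)|<\frac13$ for all weights $\mu$, and call $a$ positive if $a(p)>0$. We use the length $\ell$ and the Bruhat order on $W$. For positive $a$ we have $s_aw<w$ if and only if $a(wp)<0$.

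The letter $D$ always denotes a prime divisor of $T$, with local ring $R_D$. A \emph{$D$-block} is a coset $W_Dw$, where $W_D$ is the pointwise stabilizer of $D$.

\begin{lemma}\label{blocks}
\emph{(a)} The group $W_D$ is trivial unless $D\subset T_a$ for a positive affine root $a$. In that case $a$ is unique and $W_D=\{1,s_a\}$, and we call $D$ a root divisor.

\emph{(b)} Every $(R_D,R)$-subbimodule of $\KK$ is the direct sum of its intersections with the $\KK_J$, for $J$ a $D$-block. Bimodule maps between subquotients respect these decompositions. If $w\notin J$, there is $r\in R$ such that $f\mapsto fr-w(r)f$ is bijective on every subquotient of $\KK_J$.
\end{lemma}
\begin{proof}
A nontrivial element of $W_D$ has the form $\tau_\lambda s_\alpha$. It fixes $t\in T$ if and only if $\alpha^\vee\otimes\alpha(t)=\lambda\otimes q$. As $q$ has infinite order and $\alpha^\vee$ is primitive, this means $\lambda=n\alpha^\vee$ and $\alpha(t)=nq$ for some $n\in\Zb$. This gives (a).

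The ring $R_D\otimes R$ acts on $\KK_J$ through a finite local $R_D$-algebra, with residue map $f\otimes r\mapsto (f\,v(r))|_D$ for $v\in J$. Different blocks give different maximal ideals, so (b) follows from the Chinese remainder theorem.
\end{proof}

\subsection{Zeros and residues construction of $H$}
We first let the parameters vary. For a vector space $U$, let $\Cb[[U]]$ be the ring of formal functions at the origin. Put $\Fb=\Cb[[\fq]]\otimes\Cb[\GG^I]$, with tautological points $h$ of $\fq$ and $\mathbf m_i$ of $\GG$. Over $\Fb$, let $\tau_\lambda$ translate $T$ by $\lambda\otimes q+\exp(h\lambda)$. Put $q_\mu=q+\exp h_\mu$, and replace $q$ by $q_\alpha$ in $\vt_a$. Let $\Fb[T]_{\mathrm{loc}}$ be obtained from the factorial ring $\Fb[T]$ by inverting all $\vt_a$. Lemma~\ref{blocks}(b) holds over $\Fb$ at the components of the $T_a$, with the same proof.

The \emph{matter walls} are the hyperplanes $\mu+n+\frac13=0$, where $\mu$ is a weight and $n\in\Zb$. None is a root wall, since a root is a primitive vector or twice one. For $\xi,\xi'\in V$ off the matter walls, define
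\[
z_i(\xi,\xi')=\prod_{\substack{\mu\in O_i,\ n\in\Zb\\ \mu(\xi)+n+\frac13>0>\mu(\xi')+n+\frac13}}\vt(\mu+nq_\mu-\mathbf m_i),
\qquad z(\xi,\xi')=\prod_{i\in I}z_i(\xi,\xi').
\]
These functions are $W$-equivariant, and $z(\xi,\xi'')$ divides $z(\xi,\xi')z(\xi',\xi'')$. Put
\[
z_w=z(0,w0),\qquad \Delta_w=\prod_{a(p)>0>a(wp)}\vt_a,\qquad r_w=z_w[w],\qquad \theta_w=\Delta_w^{-1}r_w .
\]
In subscripts we abbreviate $\tau_\lambda$ to $\lambda$.

\begin{definition}\label{def}
Let $\Hb$ consist of the $\sum f_w[w]\in\Fb[T]_{\mathrm{loc}}\rtimes W$ such that, for all $w$ and $a$:
\begin{enumerate}
\item $f_w$ has at most a simple pole along $T_a$;
\item $f_w+f_{s_aw}$ is regular along $T_a$;
\item $f_w\in z_w\Fb[T]_{\mathrm{loc}}$.
\end{enumerate}
\end{definition}

\begin{thm}\label{basis}
The space $\Hb$ is an algebra. It has a left $\Fb[T]$-basis $\beta_w$, $w\in W$, such that $\beta_w-\theta_w$ is supported in degrees $v<w$.
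\end{thm}
\begin{proof}
Conditions (1) and (2) say that the operator preserves $\Fb[T]$. Indeed, this can be tested one block at a time. For $s=s_a$, the operator $f_w[w]+f_{sw}[sw]$ sends $w^{-1}(r)$ to $(f_w+f_{sw})r+f_{sw}(s(r)-r)$, and the functions $s(r)-r$ generate the ideal of $T_a$.

Define $\Hb(\xi,\xi')$ by replacing $z_w$ with $z(\xi,w\xi')$ in (3). The properties of $z$ give
\[
\Hb(\xi,\xi')\,\Hb(\xi',\xi'')\subset\Hb(\xi,\xi''),
\]
so $\Hb=\Hb(0,0)$ is an algebra. We have $z(\xi,\xi')\in\Hb(\xi,\xi')$. If $a(\xi)=0$, then $\partial_a=\vt_a^{-1}(1-[s_a])$ lies in $\Hb(\xi,\xi)$.

Take a generic segment from a point $\xi_0$ near $p$ to a point $\xi_{l+1}$ near $wp$. It meets the walls of positive affine roots $a_1,\dots,a_l$ at points $\xi_1,\dots,\xi_l$, and so determines a reduced expression for $w$. Put
\[
\beta_w=z(\xi_0,\xi_1)\,\partial_{a_1}\,z(\xi_1,\xi_2)\cdots\partial_{a_l}\,z(\xi_l,\xi_{l+1})\,[w]\in\Hb .
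\]
Its terms are indexed by subwords. The segment crosses each wall at most once, so the term of degree $w$ is $\theta_w$.

Finally, let $w$ be maximal in the support of $f\in\Hb$. Conditions (1) and (2) show that $\Delta_wf_w\in\Fb[T]$. Since $z_w$ is coprime to every $\vt_a$, condition (3) gives $f_w[w]\in\Fb[T]\theta_w$. Induction on the Bruhat order shows that the $\beta_w$ span, and they are independent by triangularity.
\end{proof}

Let $H$ be the specialization of $\Hb$ at $h=0$, $\mathbf m_i=m_i$. We keep the same notation for specialized elements. The $\theta_w$ remain nonzero, so $H$ is a subalgebra of $\KK$, free over $R$ on the $\beta_w$. It contains the graded subalgebra $B=\bigoplus_wRr_w$.

We record two local facts. The projections of the $\beta_w$ to their own $D$-blocks form a basis of $R_DH$. Hence, if $w$ is minimal in its $D$-block, and if $\{w<sw\}$ is a block of size two, we have respectively
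\begin{equation}\label{local}
R_DH\cap K[w]=R_Dr_w,\qquad \operatorname{pr}_{sw}\bigl(R_DH\cap\KK_{\{w,sw\}}\bigr)=R_D\theta_{sw}.
\end{equation}
Next, suppose that $D$ is a fiber of a primitive vector $\mu$, and that $\mu(\xi')$ lies between $\mu(\xi)$ and $\mu(\xi'')$. Only walls parallel to $\ker\mu$ contribute at $D$, so
\begin{equation}\label{monotone}
\ord_Dz(\xi,\xi'')=\ord_Dz(\xi,\xi')+\ord_Dz(\xi',\xi'').
\end{equation}

The \emph{dual} of a pair $(O,m)$ is $(-O,-m-q)$. Over $\Fb$ we use $q_\mu$ in place of $q$.

\begin{lemma}\label{dual}
Put $\gamma_i(w)=z_i(w0,0)/z_i(0,w0)$. The map $f[w]\mapsto\gamma_i(w)f[w]$ is an isomorphism from $\Hb$ to the algebra in which the $i$-th pair is replaced by its dual.
\end{lemma}
\begin{proof}
The ratio $z_i(\xi',\xi)/z_i(\xi,\xi')$ is multiplicative along paths. So $\gamma_i$ is a $1$-cocycle, and the map is multiplicative. The substitution $(\mu,n)\mapsto(-\mu,-n-1)$ identifies $z_i(w0,0)$, up to a unit, with the factor of $z_w$ belonging to the dual pair. This takes care of (3). Moreover,
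\begin{equation}\label{sign}
\gamma_i(s_aw)/\gamma_i(w)=s_a(\zeta)/\zeta,\qquad \zeta=z_i(w0,s_aw0).
\end{equation}
Since $\gamma_i(w)$ and $\zeta$ are units along $T_a$, conditions (1) and (2) are preserved.
\end{proof}

\subsection{Comparison with Coulomb branches}\label{comparison}
Let $e$ be the symmetrizer of $W_0$, and put $A=eHe$. The ring $R$ is free over $R^{W_0}$, by Chevalley's theorem in the additive case and by \cite{St} in the multiplicative case. Also $\End_{R^{W_0}}(R)\subset H$, since $z_w=1$ for $w\in W_0$. Therefore $HeH=H$, and $A$ is Morita equivalent to $H$.

Let $N$ be a representation of $G$, with a formal flavor parameter for each irreducible summand. We use the following description of its quantized Coulomb branch. It consists of the $W_0$-invariant operators $\sum a_\lambda[\tau_\lambda]$ whose coefficients have at most simple poles, along the $T_a$ only, such that $a_\lambda+a_{s_a\lambda}$ is regular along $T_a$ and $a_\lambda$ is divisible by
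\[
\prod_{\chi}\ \prod_{0\le j<-\chi(\lambda)}\vt(\chi+jq-m_\chi).
\]
Here $\chi$ runs through the weights of $N$ with multiplicity, and $m_\chi$ is the flavor parameter of its summand. In homology this is the main theorem of \cite{Kl}, up to sign and half-shift conventions. For $K$-theory see the remark on that case in the introduction of \cite{Kl}, and \cite[\S\S2,\,4]{Cr}.

To obtain a matter datum, replace each orbit of nonzero weights $\chi=d\mu$, with $\mu$ primitive and $d>0$, by the pairs
\[
(W_0\mu,\,m)\quad\text{with}\quad dm=m_\chi-jq,\quad 0\le j<d .
\]
There are $d$ such pairs in the additive case and $d^2$ in the multiplicative case. The product above is then $z_\lambda$ up to a unit. Theorem~\ref{basis} still applies over the flavor base, because $z_w$ stays coprime to the $\vt_a$. Thus the quantized Coulomb branch of $(G,N)$, at any value of the flavor parameters, is one of the algebras $A$.

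\section{Deformation theory of quantized Coulomb branches}

A \emph{deformation} of an algebra over an Artinian local $\Cb$-algebra $S$ is a flat $S$-algebra together with an identification of its special fiber with the given algebra. Isomorphisms of deformations must induce the identity on the special fiber. A formal deformation over a complete local ring $\OO$ is \emph{universal} if every deformation over every such $S$ is isomorphic to its base change along a unique local homomorphism $\OO\to S$. First-order deformations are those over $\Cb[\ep]$, $\ep^2=0$, and they are classified by $HH^2$. Morita equivalent algebras have the same deformations and the same Hochschild cohomology, so we may work with $H$.

We will need the following groups:
\begin{equation}\label{groupcoh}
H^i(W,R)=\textstyle\bigwedge^i\fc\ \ (i=1,2),\qquad (\Der R)^W=\fz,\qquad
H^1(W,\Der R)=\begin{cases}0&\text{if }\GG=\Cb,\\ \End_{W_0}\ft&\text{if }\GG=\Cb^\times.\end{cases}
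\end{equation}
Indeed, $H^{>0}(\Lambda,R)=0$ in the additive case, because a difference operator is surjective on polynomials in one variable. In the multiplicative case $\Lambda$ acts on each nonconstant monomial by a nontrivial character, so $H^i(\Lambda,R)=\bigwedge^i\ft^*$. Now use $\Der R=R\otimes\ft$ and take $W_0$-invariants. An invariant alternating form contracts to zero with every coroot, so $(\bigwedge^2\ft^*)^{W_0}=\bigwedge^2((\ft^*)^{W_0})$.

\subsection{The family $\hat H$}\label{family}
By Lemma~\ref{dual}, we may and do assume that \emph{two pairs of the matter datum are dual only if they are equal}. Partition $I$ into \emph{classes} of equal pairs. To a class of $k$ copies of $(W_0\mu,m)$ we attach a type, and a group acting on $\Cb^k$:
\[
\begin{array}{cll}
\text{type}&\text{condition}&\text{group}\\[2pt]
A&\text{the pair is not self-dual}&\text{permutations}\\
B&\text{self-dual, and $2\mu$ is not a root}&\text{signed permutations}\\
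D&\text{self-dual, and $2\mu$ is a root}&\text{signed permutations with an even number of signs}.
\end{array}
\]
Let $\Sigma$ be the product of these groups, acting on $\Cb^I$ with coordinates $y_i$. Choose $\mu_i\in O_i$ and put
\[
\fP=\Bigl\{y\in\Cb^I:\ \sum_iy_i\,\mu_i|_\fz=0\Bigr\}.
\]
The map $\eta\mapsto(\mu_i(\eta))_i$ gives a $\Sigma$-stable decomposition $\Cb^I=\fP\oplus\fz/\ft_0$, with trivial action on the second summand.

The quotient $\Cb^I/\Sigma$ is an affine space. For each class, its coordinates are the non-leading coefficients of
\begin{equation}\label{coords}
\prod_i(x-y_i)\quad\text{in type }A,\qquad\qquad\prod_i(x^2-y_i^2)\quad\text{in types }B,\ D,
\end{equation}
except that in type $D$ the constant coefficient is replaced by the \emph{Pfaffian} $\prod_iy_i$.

Let $\tilde\OO=\Cb[[\fP\oplus\fq]]$. Let $\tilde H$ be the completed base change of $\Hb$ along
\[
\mathbf m_i=m_i+\exp\bigl(y_i-\tfrac12h_{\mu_i}\bigr).
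\]
It lies in the completed crossed product $\tilde\KK$ of $K\otimes\tilde\OO$ with $W$. For a self-dual pair, dualizing is now the substitution $y_i\mapsto-y_i$.

\begin{lemma}\label{action}
The action of $\Sigma$ on $\tilde\OO$ extends to a graded action on $\tilde\KK$ which preserves $\tilde H$, fixes $K$ and $W_0$, and is trivial on the special fiber.
\end{lemma}
\begin{proof}
Permutations act on the coefficients. For a self-dual pair, write $\gamma^{y_i}$ for the cocycle $\gamma_i$ of Lemma~\ref{dual}, and put $y=\exp y_i$. Pairing $(\mu,n)$ with $(-\mu,-n-1)$ gives
\[
\gamma^{y_i}(w)=\prod_b\frac{\vt(-b-y)}{\vt(b-y)},
\]
where $b$ runs through finitely many maps $T\to\GG$ which do not depend on $y_i$. The function $-\vt(-z)/\vt(z)$ is a character of $\GG$. Hence $\gamma^0$ takes unit values, and $\gamma^{y_i}\gamma^{-y_i}=(\gamma^0)^2$.

Let $\phi_i$ be the substitution $y_i\mapsto-y_i$, followed by multiplication by $\gamma^{-y_i}(w)/\gamma^0(w)$ in degree $w$. The $\phi_i$ are commuting involutions, trivial on the special fiber and compatible with permutations. They define the action of $\Sigma$.

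By Lemma~\ref{dual}, it remains to see that multiplication by $\gamma^0$ preserves $\Hb$ in type $B$, and that multiplication by $(\gamma^0)^2$ does so in type $D$. On a component $D$ of $T_a$, the ratio \eqref{sign} for $\gamma^0$ equals $(-1)^{\ord_D\zeta}$. This settles type $D$. In type $B$ we have $\ord_D\zeta=0$. Otherwise $\mu_i$ would be a root and $m_i\in\Zb q$, which contradicts $2m_i+q=0$.
\end{proof}

Averaging gives a $\Sigma$-invariant linear section $H\to\tilde H$. Therefore $\tilde H^\Sigma$ is a formal deformation of $H$ over $\tilde\OO^\Sigma$, and its base change to $\tilde\OO$ is $\tilde H$.

The space $\ft_0\oplus\fc$ acts on it by commuting graded derivations. An element $\eta\in\ft_0$ differentiates the coefficients, and $\chi\in\fc$ multiplies the part of degree $w$ by $\chi(w0)$. We may thus twist the product to
\[
f*g=\operatorname{mult}\bigl(e^{\,\omega}(f\otimes g)\bigr),\qquad \omega\in\textstyle\bigwedge^2\fc\oplus\bigwedge^2\ft_0 .
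\]
The result is a formal deformation $\hat H$ of $H$ over the ring $\OO$ of formal functions at the origin of the affine space
\[
\mathcal M=\fP/\Sigma\times\fq\times\textstyle\bigwedge^2\fc\times\bigwedge^2\ft_0 .
\]
The derivations $\ft_0\oplus\fc$ still act on $\hat H$, and $e$ is still an idempotent.

\subsection{Deforming the Bruhat filtration}
Let $H'$ be a first-order deformation of $H$. Since $B\subset H$, the algebra $\KK$ is the left and right ring of fractions of $H$ with respect to $R\setminus0$. Hence $HH^\bullet(\KK)=HH^\bullet(H,\KK)$, and $H'$ embeds in a first-order deformation $\KK'$ of $\KK$. This is the ring of fractions of $H'$ with respect to the lifts of $R\setminus0$, so it is functorial in $H'$.

\begin{lemma}\label{grading}
The $W$-grading of $\KK$ lifts to $\KK'$, uniquely up to conjugation by $1+\ep\KK$.
\end{lemma}
\begin{proof}
For $w\ne1$ choose $f\in K$ with $w(f)\ne f$. The commutator with $f$ is invertible on $K[w]$ and acts by zero on $HH^\bullet(K,K[w])$, so this cohomology vanishes. On $K$-bimodules $HH^\bullet(K,-)=HH^\bullet(R,-)$ commutes with direct sums. Therefore $HH^\bullet(K,\KK/K)=0$.

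Vanishing in degrees $2$ and $1$ says that $K$ lifts to a flat subalgebra $K'\subset\KK'$, uniquely up to conjugation. It follows that each $[w]$ has a lift normalizing $K'$. Vanishing in degree $0$ says that this lift is unique up to $1+\ep K$. Its $K'$-span is the component $\KK'_w$.
\end{proof}

Call such a grading \emph{adapted} if, for all $w$, every element of $H_{\le w}=H\cap\KK_{\le w}$ has a lift in $H'\cap\KK'_{\le w}$. The first-order deformations coming from $\hat H$ have adapted gradings by construction.

\begin{thm}\label{adapted}
Every first-order deformation of $H$ has an adapted grading. It is unique up to conjugation by $1+\ep H$.
\end{thm}

We first solve the problem at each divisor. Put
\[
C_D=\KK/R_DH,\qquad C=\bigoplus_DC_D,\qquad \bar C=C/(\KK/H).
\]
The map $\KK/H\to C$ is injective because $H$ is free over $R$.

The spaces $C$ and $\bar C$ are $H$-bimodules. To see this, let $\Omega$ be a $W$-orbit of prime divisors, and let $R_\Omega$ be the localization of $R$ at the functions which vanish identically on no member of $\Omega$. By triangularity, right multiplication by such a function is bijective on $R_\Omega H$. So $R_\Omega H$ is an algebra. Since $\Omega$ is countable and $\Cb$ is not, $R_\Omega$ is a principal ideal domain whose maximal ideals are indexed by $\Omega$. Thus $\bigoplus_{D\in\Omega}C_D=\KK/R_\Omega H$.

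Right multiplication preserves each $C_D$. Left multiplication by a homogeneous element of degree $w$ sends $C_D$ to $C_{wD}$. Let $C^w$ and $C^{\le w}$ be the sums over $D$ of the images of $K[w]$ and of $\KK_{\le w}$ in $C_D$.

Each of $\KK/H$ and $\bar C$ has the form $\bigoplus_vM\beta_v$, where $M$ is a torsion $R$-module with a compatible action of $W$.

\begin{lemma}\label{leading}
Let $g=\sum g_v\beta_v$ lie in $\KK/H$ or in $\bar C$. If $[g,\beta_w]\in\bigoplus_{v\le w}M\beta_v$ for all $w$, then $g_v=0$ for $v\ne1$.
\end{lemma}
\begin{proof}
The term $g_1$ satisfies the hypothesis, so we may assume $g_1=0$. Suppose $g\ne0$. Choose $v$ of maximal length with $g_v\ne0$, and a nonzero $F\in R$ which kills all coefficients of $g$.

Consider the translations $\tau=\tau_\lambda$ for which every root or weight that is nonzero on $vp-p$ has the same sign on $v\tau p-vp$. These $\lambda$ are the lattice points of a nonempty open convex cone. The path $p\to vp\to v\tau p$ crosses no wall twice. Hence $\ell(v\tau)=\ell(v)+\ell(\tau)$, and $\theta_v\theta_\tau$ equals $\theta_{v\tau}$ up to a unit. In particular $v\tau\not\le\tau$, so $\beta_{v\tau}$ does not occur in $[g,\beta_\tau]$.

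Only leading terms contribute in length $\ell(v)+\ell(\tau)$. The coefficient of $\beta_{v\tau}$ in $g\beta_\tau$ is therefore a unit times $g_v$. Its coefficient in $\beta_\tau g$ is an $R$-multiple of $\tau(g_{\tau^{-1}v\tau})$. It follows that $\tau_\lambda(F)g_v=0$ for all $\lambda$ in the cone. By Zariski density these translates of $F$ have no common zero. So $g_v=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{adapted}]
Choose a grading of $\KK'$ and a graded linear section $\sigma:\KK\to\KK'$. Define $\delta:H\to\KK/H$ by the condition $\sigma(f)+\ep\delta(f)\in H'$. The grading is adapted exactly when
\begin{equation}\label{filtered}
\delta(H_{\le w})\subset C^{\le w}\quad\text{for all }w .
\end{equation}
Conjugation by $1+\ep g$ changes $\delta$ by $\pm[g,-]$. If two gradings are adapted, Lemma~\ref{leading} gives $g\in K+H$. Conjugation by $1+\ep K$ preserves a grading, so uniqueness follows.

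For existence, we first allow ourselves to subtract $[g,-]$ from $\delta$ for any $g\in C$. For $b\in H$ homogeneous of degree $w$, let $\bar\delta(b)$ be the class of $\delta(b)$ in $C/C^w$, and let $\bar\delta_D(b)$ be its $D$-component. Since $\sigma$ is graded,
\begin{equation}\label{leibniz}
\bar\delta_D(bb')=\bar\delta_D(b)\,b'+b\,\bar\delta_{w^{-1}D}(b')
\end{equation}
for homogeneous $b'\in H$. For fixed $b$, almost all $\bar\delta_D(b)$ vanish. As $R$ is finitely generated, almost all $\bar\delta_D$ vanish on the whole of $R$.

\textbf{Step 1}. \emph{We arrange that $\bar\delta_D(b)$ lies in the $D$-block of $\deg b$, for all $D$ and $b$.}

Consider the component of the derivation $\bar\delta_D|_R$ in a block not containing $1$. By Lemma~\ref{blocks}(b), the commutator with some $r\in R$ is bijective there, so this component is inner. Subtract these finitely many inner derivations. If $b$ has degree $w$, apply \eqref{leibniz} to $br=w(r)b$. It shows that a component $f$ of $\bar\delta_D(b)$ in a block not containing $w$ satisfies $fr=w(r)f$ for all $r\in R$. Hence $f=0$.

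\textbf{Step 2}. \emph{We arrange that $\bar\delta_D(b)=0$ whenever $\deg b$ is minimal in its $D$-block.}

By Step 1, only root divisors need attention. Let $D\subset T_a$ with $a=\alpha+n$ positive. Put $s=s_a$, $\tau=\tau_{\alpha^\vee}$ and $u=r_\tau$. Note that $\tau^{-j}D\subset T_{a+2j}$.

If $b$ has degree $w<sw$, then by \eqref{local} the element $\bar\delta_D(b)$ lies in
\[
L_D(w)=K[sw]/R_D\theta_{sw}.
\]
The affine root $w^{-1}a$ is positive. The translation attached to the divisor $w^{-1}D$ is therefore $w^{-1}\tau w$; put $u'=r_{w^{-1}\tau w}$. We have
\[
a(0)\ \ge\ 0\ \ge\ a(sw0)\ >\ a(s\tau w0).
\]
So \eqref{monotone} gives $R_D\theta_{sw}u'=R_D\theta_{s\tau w}$. In other words,
\begin{equation}\label{outward}
\text{right multiplication by $u'$ is a bijection }L_D(w)\to L_D(\tau w).
\end{equation}

Taking $w$ to be a power of $\tau$, we obtain a unique $g_D\in L_D(1)$ with $\bar\delta_D(u^j)=g_Du^j$. By \eqref{leibniz}, it is independent of $j$ for large $j$. It vanishes unless $\bar\delta_{\tau^{-i}D}(u)\ne0$ for some $i\ge0$. There are finitely many elements $u$, and $a$ is positive, so this happens for only finitely many $D$. Lift each $g_D$ to the block of $1$ in $C_D$, and subtract $[\sum_Dg_D,-]$. The conclusion of Step 1 is preserved, and now
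\[
\bar\delta_D(u^j)=0\quad\text{for every root divisor $D$ and all large $j$}.
\]

Let $r\in R$, and apply $\bar\delta_D$ to $ru^j=u^j\tau^{-j}(r)$. For large $j$ the map $\bar\delta_{\tau^{-j}D}$ vanishes on $R$, so we get $\bar\delta_D(r)u^j=0$. Then \eqref{outward} gives $\bar\delta_D(r)=0$. Thus $\bar\delta(R)=0$.

Now let $b\ne0$ have degree $w<sw$. The elements $bu'^j$ and $u^jb$ both have degree $\tau^jw$, which is minimal in its block. For large $j$, the translate by $\tau^j$ of any fixed nonzero rational function is a unit at $D$. Together with \eqref{monotone}, this shows that $u^jb$ generates $R_Dr_{\tau^jw}$. By \eqref{local},
\[
f_1\,bu'^j=f_2\,u^jb
\]
for some $f_1,f_2\in R$ with $f_1$ a unit at $D$. Applying $\bar\delta_D$ gives $f_1\bar\delta_D(b)u'^j=f_2u^j\bar\delta_{\tau^{-j}D}(b)$, which is zero for large $j$. By \eqref{outward}, $\bar\delta_D(b)=0$.

\textbf{Step 3}. \emph{We prove \eqref{filtered} and globalize.}

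Since $\bar\delta(R)=0$, the map $\delta$ induces a map of $(R_D,R)$-bimodules
\[
R_DH_{\le w}\longrightarrow\KK/(R_DH+\KK_{\le w}).
\]
It respects blocks. If a block misses $\{v:v\le w\}$, its part of the source is zero. If it is contained in this set, its part of the target is zero. Otherwise the block meets this set only in its minimal element $v$. The source is then $R_Dr_v$, on which the map vanishes by Step 2. This proves \eqref{filtered}.

We have found $g\in C$ such that the original $\delta$, minus $[g,-]$, satisfies \eqref{filtered}. The original $\delta$ has values in $\KK/H$. So Lemma~\ref{leading} applies to the image of $g$ in $\bar C$, and gives $g=g'+g''$ with $g'\in\KK/H$ and $g''\in C^1$. The map $[g'',-]$ satisfies \eqref{filtered}. Hence so does $\delta-[g',-]$, and this change is realized by a conjugation in $\KK'$.
\end{proof}

\subsection{Proof of main theorem}

\begin{thm}\label{main}
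For every matter datum, $\hat H$ is the universal formal deformation of $H$, and $e\hat He$ is the universal formal deformation of $A$. In particular the deformations of $A$ are unobstructed, and
\[
\dim HH^2(A)=|I|-\dim(\fz/\ft_0)+\dim\fq+\binom{\dim\fc}{2}+\binom{\dim\ft_0}{2}
\]
for all values of the masses. Moreover $HH^1(A)\simeq\ft_0\oplus\fc$.
\end{thm}
\begin{proof}
We use Theorem~\ref{KS} below. Let $S\to\bar S$ be a small extension with kernel $\mathfrak a$, and fix a homomorphism $\OO\to\bar S$. Its lifts to $S$ form a torsor under $T_0\mathcal M\otimes\mathfrak a$, which is nonempty because $\mathcal M$ is smooth. The lifts of the corresponding deformation, up to isomorphisms which are the identity over $\bar S$, form a torsor under $HH^2(H)\otimes\mathfrak a$. The Kodaira--Spencer isomorphism identifies these torsors. By induction on the length of $S$, every deformation is a base change of $\hat H$.

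The same induction gives uniqueness, provided that automorphisms of a deformation over $\bar S$ lift to $S$. Such an automorphism is the exponential of a derivation which is zero modulo the maximal ideal $\mathfrak m$. Working modulo successive powers of $\mathfrak m$, the description of $HH^1(H)$ shows that this derivation is the sum of an inner one and an element of $\mathfrak m\otimes(\ft_0\oplus\fc)$. Both lift. The statements about $A$ follow by Morita equivalence.
\end{proof}

\begin{thm}\label{KS}
The Kodaira--Spencer map $KS:T_0\mathcal M\to HH^2(H)$ of $\hat H$ and the natural map $\ft_0\oplus\fc\to HH^1(H)$ are isomorphisms.
\end{thm}

The proof takes three lemmas. They treat in turn the subalgebra $R$, the subalgebra $B$, and the passage from $B$ to $H$.

Fix a first-order deformation $H'$ with an adapted grading. Then $R'=H'\cap\KK'_1$ is a deformation of $R$. Choose lifts $\beta'_w\in H'\cap\KK'_{\le w}$ of the $\beta_w$. They form an $R'$-basis of $H'$. Let $\theta'_w$ be the component of $\beta'_w$ in degree $w$. The module $R'\theta'_w$ is the projection of $H'\cap\KK'_{\le w}$ to degree $w$. It is therefore an $R'$-bimodule, and $\theta'_w$ normalizes $R'$.

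\begin{lemma}\label{Rpart}
The commutator of $R'$ is given by a constant bivector $\pi\in\bigwedge^2\ft_0$. Suppose that $\pi=0$.

\emph{(a)} There is an identification $R'=R[\ep]$ in which $W_0$ acts as before and $\tau_\lambda$ translates by $\lambda\otimes q+\exp(\ep h\lambda)$. Here $h\in\End_{W_0}\ft$, and $h=0$ in the additive case.

\emph{(b)} Define $\vt'_a$ and $\Delta'_w$ using this action, and put $r'_w=\Delta'_w\theta'_w$. Then $B'=\bigoplus_wR'r'_w$ is a subalgebra of $H'$.
\end{lemma}
\begin{proof}
Conjugation by $\theta'_w$ lifts the action of $w$ on $R$, so $\pi$ is $W$-invariant. It is therefore constant, and it contracts to zero with every root.

Let $\mu$ be a weight which is not proportional to a root, and take $\lambda$ with $\mu(\lambda)=-1$. The element $\theta'_\lambda\theta'_{-\lambda}\in\KK'_1$ normalizes $R'$, so its reduction $f$ satisfies $\{f,R\}\subset fR$. Since $f$ vanishes on a fiber of $\mu$, this forces $\pi(\mu,-)=0$. Hence $\pi\in\bigwedge^2\ft_0$.

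If $\pi=0$, then $R'\simeq R[\ep]$ by smoothness, and conjugation by the $\theta'_w$ defines an action of $W$. Part (a) now follows from \eqref{groupcoh}.

For (b), note that $H'=\bigcap_DR'_DH'$ and that Lemma~\ref{blocks}(b) applies to $\KK'$. Let $\beta$ be the projection of $\beta'_w$ to its own $D$-block. If $w$ is minimal in the block, then $\beta=\theta'_w$. Otherwise $D\subset T_a$ and $s_aw<w$, and
\[
\beta\,w^{-1}(r)-s_a(r)\,\beta=(r-s_a(r))\,\theta'_w\qquad(r\in R').
\]
Thus $\vt'_a\theta'_w\in R'_DH'$. This proves $r'_w\in H'$.

It follows that $r'_wr'_v\in R'\theta'_{wv}$. It remains to check divisibility by $\vt'_a$ at $D\subset T_a$, when the wall of $a$ separates $p$ from $wvp$. This wall separates exactly one of the pairs $(p,wp)$ and $(wp,wvp)$. So one of the block projections of $\beta'_w$ at $D$ and of $\beta'_v$ at $w^{-1}D$ is homogeneous. Their product lies in the block of $wv$ in $R'_DH'$ and has top component $\theta'_w\theta'_v$. Hence $\theta'_w\theta'_v\in R'_D\theta'_{wv}$. Finally, $\vt'_a$ divides $\Delta'_w\,w(\Delta'_v)$.
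\end{proof}

For a primitive $\mu\in\Lambda^*$, define the \emph{norm divisor}
\[
N_\mu=\sum_{i:\,\mu\in O_i}[m_i]+\sum_{i:\,-\mu\in O_i}[-m_i-q]
\]
on $\GG$. If $\mu(\lambda)=-1$, then the function $r_\lambda r_{-\lambda}$ cuts out $\mu^*N_\mu$ at the generic points of the fibers of $\mu$. In the family $\tilde H$ at $h=0$, the local equations of the norm divisors are the polynomials \eqref{coords}, where $x$ is the coordinate given by $\mu=m+\exp x$.

\begin{lemma}\label{Bpart}
Suppose that $\pi=0$, and fix an identification as in Lemma~\ref{Rpart}(a). Then $h\in\fq$. If $h=0$, the following hold.

\emph{(a)} The element $r'_\lambda r'_{-\lambda}$ cuts out, in the same sense, the pullback of a first-order deformation $N'_\mu$ of $N_\mu$.

\emph{(b)} The $N'_\mu$ are the norm divisors attached by \eqref{coords} to a vector in $T_0(\Cb^I/\Sigma)$ whose Pfaffian coordinates vanish.

\emph{(c)} If all $N'_\mu$ are undeformed, then the structure constants of $B'$ are those of $B$ multiplied by $1+\ep\kappa$, for a $2$-cocycle $\kappa\in Z^2(W,R)$.
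\end{lemma}
\begin{proof}
Write $r'_wr'_v=c'(w,v)r'_{wv}$, where $c'(w,v)\in R'$ lifts the structure constant $c(w,v)$ of $B$. It is a unit if $w$ or $v$ lies in $W_0$.

Fix $\mu$, and invert all elements of $R'$ whose reduction vanishes on no fiber of $\mu$. By \eqref{monotone}, $c'(\nu,\nu')$ becomes a unit whenever $\mu(\nu)\mu(\nu')\ge0$. In particular $r'_\nu$ is invertible when $\mu(\nu)=0$, and it commutes with $r'_{\pm\lambda}$ up to units. So the ideal generated by $P=r'_\lambda r'_{-\lambda}$ is independent of the choice of $\lambda$, and it is stable under these $\tau_\nu$.

Let $m$ have multiplicity $k\ge1$ in $N_\mu$. Split $T=\GG\times\ker\mu$. In the completion along $\{\mu=m\}$, the ideal $(P)$ has a unique generator of the form
\[
x^k+\ep\sum_{j<k}f_jx^j,\qquad f_j\in\Cb(\ker\mu).
\]
Its invariance under $\tau_\nu$ means
\[
\tau_\nu(f_j)=f_j\quad(j<k-1),\qquad \tau_\nu(f_{k-1})-f_{k-1}=k\,\mu(h\nu).
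\]
The polar divisor of $f_{k-1}$ is invariant under a dense group of translations, so it is empty. In the multiplicative case, comparison of constant terms now gives $\mu(h\nu)=0$. This proves $h\in\fq$. All the $f_j$ are then constant, which proves (a).

Conjugation by the units $r'_w$, $w\in W_0$, shows that $N'_{w\mu}=N'_\mu$. The identity $r'_{-\lambda}r'_\lambda=\tau_{-\lambda}(P)$ shows that $N'_{-\mu}$ is the image of $N'_\mu$ under $m\mapsto-m-q$. The $N'_\mu$ are thus determined by one local polynomial for each class $(W_0\mu,m)$ of the matter datum. For a class of size $k$, this polynomial has degree $k$ in type $A$. It is even of degree $2k$ in types $B$ and $D$. To prove (b), we must show that its constant term vanishes in type $D$.

In that case let $a=2\mu+1$, $s=s_a$ and $D=\{\mu=m\}\subset T_a$. Then $\mu(s0)=-1$, so $(r'_s)^2$ generates $(P)$ at $D$. Let $E\subset R_DH$ and $E'\subset R'_DH'$ be the rings given by the block $\{1,s\}$. We have $\ord_Dz_s=k\ge1$ and $z_s\partial_a\in H$. Therefore
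\begin{equation}\label{gradedblock}
E=R_D\oplus R_D\theta_s .
\end{equation}
So $E'$ contains an element $\theta'_s+\ep f$ with $f\in K$. Multiply it by $\Delta'_s$ and subtract $r'_s$. This shows that $f$ has at most a simple pole at $D$, and hence that $r'_s\ep f\in\ep E$. It follows that
\[
r'_s\theta'_s=r'_s(\theta'_s+\ep f)-r'_s\ep f
\]
lies in $E'\cap\KK'_1=R'_D$. Thus $(r'_s)^2=s(\Delta'_s)\,r'_s\theta'_s$ is divisible by $\vt_a$, as required.

For (c), it suffices to show that $c'(w,v)$ and $c(w,v)$ generate the same ideal of $R_D[\ep]$ for every $D$. We may assume that $w$ and $v$ are translations. Both elements are units unless $D$ is a fiber of some weight $\mu$. In the localization used above, each $r'_\nu$ is a unit multiple of $(r'_{\pm\lambda})^jr'_{\nu'}$ with $j\ge0$ and $\mu(\nu')=0$. So $c'(w,v)$ is a unit times a product of translates of $P$, and $c(w,v)$ is given by the same formula in $r_\lambda r_{-\lambda}$.
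\end{proof}

Let $\rho$ be the number of classes of type $D$. Let $\mathcal E$ be the space of derivations $\delta:H\to\KK/H$ such that $\delta(B)=0$ and each $\delta(\beta_w)$ lies in the image of $\KK_{<w}$.

\begin{lemma}\label{Hpart}
We have $\dim\mathcal E\le\rho$.
\end{lemma}
\begin{proof}
An element $\delta\in\mathcal E$ is a $B$-bimodule map. It is determined by the induced maps $\delta_D:R_DH\to C_D$, which respect blocks. By \eqref{local}, $\delta_D=0$ unless $D$ is a root divisor.

In each orbit of root divisors choose $D_0\subset T_{a_0}$, with $a_0=\alpha+n$ positive and $n$ minimal. Then either $n=0$, or $n=1$ and $\alpha=2\mu$ for a primitive $\mu$. Put $s_0=s_{a_0}$ and $k=\ord_{D_0}z_{s_0}$. We have $k>0$ only if $D_0=\{\mu=m\}$ for a class $(W_0\mu,m)$ of type $D$. So $k>0$ for at most $\rho$ orbits.

The function $t=\vt_{a_0}-\vt_{-a_0}$ is a uniformizer at $D_0$ with $s_0(t)=-t$. The block $\{1,s_0\}$ of $R_{D_0}H$ has basis $1$ and $X=t^{k-1}(1-[s_0])$. Since $tX\in R_{D_0}B$, we have
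\[
\delta_{D_0}(X)=f/t\in K/R_{D_0},\qquad f\in\Cb(D_0).
\]
If $\alpha(\nu)=0$, then $[\tau_\nu]$ equals $r_\nu$ up to a unit at $D_0$, and it commutes with $X$ and $t$. So $f$ is invariant under these translations, and hence constant. If $k=0$, then $[s_0]\in R_{D_0}B$ and $(1-[s_0])X=0$. Thus $(1-[s_0])\circ(f/t)\in R_{D_0}H$. This operator sends $1$ to $2f/t$, so $f=0$.

It remains to show that $\delta_{D_0}(X)$ determines $\delta_D$ for every $D\subset T_a$ in the orbit. Let $\{sw<w\}$ be a $D$-block, with $a$ positive and $s=s_a$. Choose $v$ with $vD_0=D$ and $va_0=a$, and write $w=vs_0v'$. The affine roots $a$ and $-w^{-1}a$ are positive, so the minimality of $n$ gives
\[
a(0)\ \ge\ a(v0)=n\ \ge\ -n=a(sv0)\ \ge\ a(w0).
\]
By \eqref{monotone}, the component of $r_vXr_{v'}$ in degree $w$ generates $R_D\theta_w$. The block is therefore spanned by $r_{sw}$ and $r_vXr_{v'}$. The map $\delta_D$ sends these to $0$ and $r_v\delta_{D_0}(X)r_{v'}$.
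\end{proof}

\begin{proof}[Proof of Theorem~\ref{KS}]
\textbf{Step 1}. \emph{We have $\dim HH^2(H)\le\dim\mathcal M$.}

Let $U\subset T_0\mathcal M$ be the subspace on which the Pfaffian coordinates vanish. It has codimension $\rho$. Adapted gradings and identifications $R'=R[\ep]$ pass to Baer sums. The data $\pi$, $h$, $\kappa$ and the variations of the $N_\mu$ are additive under these sums.

Starting from any $H'$, we subtract classes in $KS(U)$. By Lemma~\ref{Rpart}, a vector in $\bigwedge^2\ft_0$ makes $\pi=0$. By Lemma~\ref{Bpart}, a vector in $\fq$ then makes $h=0$. The norm divisors now come from a vector in
\[
T_0(\Cb^I/\Sigma)=T_0(\fP/\Sigma)\oplus\fz/\ft_0 .
\]
We subtract its first component. We remove the second by composing the identification $R'=R[\ep]$ with an infinitesimal central translation. Finally, by Lemma~\ref{Bpart}(c) and \eqref{groupcoh}, a vector in $\bigwedge^2\fc$ makes $\kappa$ a coboundary.

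After these subtractions and a rescaling of the $r'_w$, we have $B'=B[\ep]$ and $\KK'=\KK[\ep]$ as graded algebras, and $\theta'_w=\theta_w$. The subalgebra $H'\subset\KK[\ep]$ is then the graph of an element of $\mathcal E$. By Lemma~\ref{Hpart},
\[
\dim HH^2(H)\le\dim U+\rho=\dim\mathcal M .
\]

\textbf{Step 2}. \emph{The map $KS$ is injective.}

Suppose that the deformation $H'$ attached to $\mathbf v\in T_0\mathcal M$ is trivial. By the uniqueness in Theorem~\ref{adapted}, there is an isomorphism $H'\simeq H[\ep]$ which respects the gradings. Then $R'$ is commutative, so the $\bigwedge^2\ft_0$-component of $\mathbf v$ vanishes. The isomorphism acts on $R[\ep]$ as $1+\ep\eta$ for some $\eta\in\Der R$, and it intertwines the two actions of $W$. By \eqref{groupcoh}, the $\fq$-component of $\mathbf v$ vanishes and $\eta\in\fz$.

Put $S=\Cb[\ep]\otimes_{\tilde\OO^\Sigma}\tilde\OO$, a nonzero free $\Cb[\ep]$-module. Up to the twist by $\bigwedge^2\fc$, the algebra $H'\otimes_{\Cb[\ep]}S$ is a base change of $\Hb$. This twist changes neither the $R$-bimodule structure nor the norm divisors. Comparing norm divisors, we find that the non-Pfaffian coordinates of $\mathbf v$ in $T_0(\Cb^I/\Sigma)$ are those of $\pm\eta$.

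For a class of type $D$, use the notation of \eqref{gradedblock}. That block is graded in $H[\ep]$, hence also in $H'$ and in $H'\otimes S$. The latter contains $z_s\partial_a$, so $z_s/\vt_a\in R_D\otimes S$. The restriction of $z_s$ to $D$ is a unit times $\prod_iy_i$. So the Pfaffian vanishes in $S$, and hence in $\Cb[\ep]$.

The component of $\mathbf v$ in $T_0(\fP/\Sigma)$ thus lies in $\fz/\ft_0$. So it is zero, and $\eta\in\ft_0$. Since $\ft_0$ acts on $H$ by graded derivations, we may assume $\eta=0$. The isomorphism now has the form $r_w\mapsto(1+\ep c_w)r_w$ with $c_w\in R$. The $\bigwedge^2\fc$-component of $\mathbf v$ is therefore zero in $H^2(W,R)$, and $\mathbf v=0$. With Step 1, this proves that $KS$ is bijective.

\textbf{Step 3}. \emph{We compute $HH^1(H)$.}

A derivation of $H$ defines an automorphism of $H[\ep]$. By Theorem~\ref{adapted}, it is graded after subtracting an inner derivation. Its restriction to $R$ is then some $\eta\in\fz$ which preserves all norm divisors, so $\eta\in\ft_0$. After subtracting $\eta$, it has the form $r_w\mapsto c_wr_w$ with $c\in Z^1(W,R)$. Coboundaries give inner derivations. By \eqref{groupcoh}, the map $\ft_0\oplus\fc\to HH^1(H)$ is surjective.

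If $\eta+\chi=[g,-]$ with $g\in H$, then $[g,R]\subset R$, which forces $g\in R$. Hence $\eta=0$, and $\chi$ is zero in $H^1(W,R)=\fc$. This completes the proof of Theorem~\ref{KS}, and with it that of Theorem~\ref{main}.
\end{proof}

\subsection{Examples}
We apply Theorem~\ref{main} to the matter data of Section~\ref{comparison}.

\emph{Quiver gauge theories.} Take a connected quiver with vertices $Q_0$, edges $Q_1$, dimensions $v_j\ge1$ and framing dimensions $w_j$ which are not all zero. Discard loops at vertices with $v_j=1$, since they contribute no nonzero weight. Each remaining edge and each framing vector contributes one orbit of primitive weights, and $\ft_0=0$. The masses are thus exactly the flavor parameters. In homology, the flavor family descended along $\Sigma$ is the universal deformation at every point, and
\[
HH^1(A)=0,\qquad \dim HH^2(A)=|Q_1|+\sum_jw_j-|Q_0| .
\]
In $K$-theory one adds the shifts $\fq$ and $\binom{|Q_0|}2$ twists.

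\emph{Simple groups.} If $G$ is simple and simply connected, then $\dim HH^2(A)$ is $|I|$ in homology and $|I|+1$ in $K$-theory. For $N=0$, the homological algebra is rigid, and $q$ is the only parameter of the $K$-theoretic one. The number $|I|$ can exceed the number of flavor parameters. For example, the adjoint representation of $SL_2$ has one flavor parameter, but it gives four masses in $K$-theory.

\emph{Type $(C_n^\vee,C_n)$.} Let $G=Sp_{2n}$ and $N=(\Cb^{2n})^{\oplus4}\oplus\bigwedge^2\Cb^{2n}$. The $K$-theoretic algebra has five deformation parameters for $n=1$ and six for $n>1$, at every value of the masses. These are the numbers found for the DAHA in \cite{Ob,Gr}. This agrees with Yoshida's identification of the algebra with the spherical DAHA, proved in \cite{Yo} for $n=1$ and proposed there for all $n$.

\end{document}
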